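# The Kuranishi model of a Yang–Mills moduli space over a surface is almost global

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that a Kuranishi map identifies a small neighbourhood of any point in the moduli space of central Yang–Mills connections over a closed surface with a neighbourhood of the origin in a linear symplectic quotient. We prove, under the same hypotheses, that the small neighbourhood can be replaced by a canonical open dense set of full measure, with the same Kuranishi map. We deduce a sharp Bishop-type volume inequality at all radii. We also obtain generic uniqueness and nondegeneracy of energy-minimising equivariant maps from a surface into a compact Lie group.

## 1. Introduction

### 1.1. Setting

Let $\Sigma$ be a closed connected oriented Riemannian surface of genus $\gamma$. Let $G$ be a compact Lie group, not necessarily connected, with an invariant inner product $(\cdot,\cdot)$ on $\mathfrak g$. Let $P\to\Sigma$ be a principal $G$-bundle. Put $E=\operatorname{ad}P$ and $\Omega^k=\Omega^k(\Sigma,E)$, with $L^2$ product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The gauge group $\mathcal G$ acts on connections on the right. It preserves $L^2$ distances and the symplectic form $\sigma(a,b)=\int(a\wedge b)=\langle *a,b\rangle$.

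The central Yang–Mills connections are those with curvature $K_A=X\,\mathrm{vol}_\Sigma$, where $X$ is a $G$-invariant element of $\mathfrak g$ determined by $P$ [AB, H1]. They form a set $\mathcal N$, assumed nonempty, with moduli space $N=\mathcal N/\mathcal G$.

For $A\in\mathcal N$ we have $d_A^2=0$. Write:

- $Z_A$ for the stabiliser of $A$, with Lie algebra $\mathfrak z_A=\ker d_A\subset\Omega^0$;
- $\mathcal H_A$ for the space of harmonic 1-forms;
- $\Pi_A$ for harmonic projection and $\Gamma_A$ for the Green operator.

The unitary action of $Z_A$ on $\mathcal H_A$ has momentum map $\Theta_A(h)=\frac12\Pi_A[h,h]\in *\mathfrak z_A\cong\mathfrak z_A^*$. The *linear model* and the *Kuranishi map* at $A$ are
$$
H_A=\Theta_A^{-1}(0)/Z_A,\qquad F_A(A+\eta)=\eta+\tfrac12 d_A^*\Gamma_A[\eta,\eta].
$$
This is the map (2.9) of [H1], with the origin of the target placed at $A$.

The connection $A$ is *non-singular* if $Z_A$ acts trivially on $\mathcal H_A$. The non-singular classes form an open dense symplectic manifold $N^{\rm top}\subset N$, of dimension $2n$ say. Volume on $N$ means Liouville measure on $N^{\rm top}$.

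### 1.2. Previous results

The main theorem of Huebschmann [H1, Theorem A and Theorem 2.32] says that $F_A$ induces a homeomorphism from *some* neighbourhood of $[A]$ in $N$ onto a neighbourhood of $0$ in $H_A$. It comes from a symplectomorphism of germs preserving momentum maps. The proof builds on Arms–Marsden–Moncrief [AMM]. Quadraticity of such germs is due to Goldman–Millson [GM].

The theorem gives a stratification of $N$ by symplectic manifolds [H2, SL]. Diez–Huebschmann [DH] rebuilt the theory in the Fréchet category. Diez–Rudolph [DR] proved general normal form and reduction theorems for infinite-dimensional momentum maps which cover this example. All these normal forms hold on an unspecified small neighbourhood supplied by an inverse function theorem.

There are two related lines of work. For $SU(2)$, a pants decomposition gives action–angle coordinates on a dense set [JW]; these are not the Kuranishi chart and do not model the singular points. Pairs of flat connections in relative Coulomb gauge are solutions of Hitchin's harmonic map equations [Hi]. Röser [Rö] identified the solutions with small Higgs field, near irreducible flat connections, with a neighbourhood of the diagonal in $N\times N$. He also related degenerate solutions to the cut locus in the space of gauge orbits.

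I know of no previous result extending the Kuranishi model beyond a small neighbourhood.

### 1.3. New results

For $A\in\mathcal N$, let $\mathcal D_A$ be the set of $B\in\mathcal N$ such that

- **(D1)** $\|B\cdot g-A\|>\|B-A\|$ for every $g\in\mathcal G\setminus Z_A$;
- **(D2)** $\langle d_Au,d_Bu\rangle>0$ for every $u\in\Omega^0\setminus\mathfrak z_A$.

Thus, modulo $Z_A$, the connection $B$ is the unique and nondegenerate minimum on its orbit of the distance to $A$. Let $U_A$ be the image of $\mathcal D_A$ in $N$.

**Theorem 1.** *Let $A$ be any central Yang–Mills connection.*

**(a)** *The set $U_A$ is an open neighbourhood of $[A]$. The map $F_A|_{\mathcal D_A}$ induces a homeomorphism of $U_A$ onto a bounded open neighbourhood of $0$ in $H_A$. It preserves stabilisers and is a symplectomorphism on each stratum.*

**(b)** *The set $U_A$ is dense in $N$ and has full measure. Moreover, $N^{\rm top}\setminus U_A$ is locally contained in a finite union of submanifolds of positive codimension.*

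So the linear model at any one point, however singular, describes almost all of the moduli space. An exceptional set is unavoidable when $n>0$, because $N$ is compact and $H_A$ is a connected noncompact cone. I do not claim that $U_A$ is connected. The moduli space of all Yang–Mills connections is a disjoint union of central moduli spaces for reductions of $P$ [AB, §6], and the theorem applies to each of them.

We also determine how far Huebschmann's equivariant Darboux chart extends. Define the Coulomb slice, the *Gribov region*, and the Kuranishi manifold by
$$
S_A=A+\ker d_A^*,\qquad \mathcal R_A=\{B\in S_A:\text{(D2) holds}\},
$$
$$
M_A=\{B\in\mathcal R_A: K_B-K_A\in *\mathfrak z_A\}.
$$

**Theorem 2.** *The map $F_A$ is injective on all of $\mathcal R_A$. This region is the largest connected subset of $S_A$ containing $A$ on which $F_A|_{S_A}$ has injective derivative. The set $M_A$ is a real-analytic symplectic manifold, and $F_A:M_A\to\mathcal H_A$ is a $Z_A$-equivariant analytic symplectic open embedding with*
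$$
K_B-K_A=\Theta_A(F_A(B))\qquad(B\in M_A).
$$

Put $\delta(A,B)=\inf_{g\in\mathcal G}\|B\cdot g-A\|$. Let $v_A$ be the Liouville volume of the part $\{\|h\|\le1\}$ of $H_A$. It is finite by the proof of [H2, Theorem 1.7], and equals $\pi^n/n!$ if $A$ is non-singular.

**Corollary 3.** *For every $A\in\mathcal N$ and every $r>0$,*
$$
\operatorname{vol}\{[B]\in N:\delta(A,B)\le r\}\le v_A\,r^{2n},
$$
*and the constant is optimal. In particular, a geodesic ball of radius $r$ for the $L^2$ metric on $N^{\rm top}$ has volume at most $\pi^nr^{2n}/n!$.*

**Corollary 4.** *Fix $\chi_0:\pi_1\Sigma\to G$. For $[\chi]$ in an open dense set of full measure among classes of representations of the same topological type, the following holds. Among maps $\phi:\widetilde\Sigma\to G$ with $\phi(cx)=\chi(c)\phi(x)\chi_0(c)^{-1}$, the energy minimiser is unique up to right multiplication by the centraliser of $\chi_0$. Its only equivariant Jacobi fields come from that centraliser.*

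### 1.4. Method and borrowed ideas

Convexity of the Gribov region and gauge fixing by absolute minimisation come from the physics literature [Z, SF, DZ]. Theorem 2 combines this convexity with the midpoint identity for quadratic maps, familiar from the quadratic case of the Jacobian conjecture [BCW].

The main difficulty is Theorem 1(b). As in optimal transport [CMS], we work at a point where the squared distance is twice differentiable. In finite-dimensional Riemannian geometry this excludes cut points at once. Here it does not, because $N$ has infinite codimension in the space of gauge orbits, and an open piece of it might lie in the cut locus.

We show that at such a point the Jacobi fields carry a natural endomorphism, whose eigenvectors solve $d_Aw=\lambda*d_Bw$. This is the linear system of the harmonic map equation [U]. We rule out nontrivial solutions using an identity between energy and degree, (9) below. That identity is in the spirit of Valli's formula for the energy of a uniton [V].

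## 2. Preliminaries

Connections and gauge transformations are smooth and carry the $C^\infty$ topology, unless stated otherwise. We use Hodge theory in the form of the orthogonal decomposition
$$
\Omega^1=d_A\Omega^0\oplus *d_A\Omega^0\oplus\mathcal H_A\qquad(A\in\mathcal N),
$$
where $d_A^*=-*d_A*$ and $\ker d_A^*=*d_A\Omega^0\oplus\mathcal H_A$. Besides standard elliptic theory and Lie theory, we use the following facts.

**(F1)** The space $N$ is compact and Hausdorff. If $B_j$ and $B_j\cdot g_j$ converge, a subsequence of $g_j$ converges. See [AB], [DK, §2.3], [DH].

**(F2)** The strata of $N$ and $H_A$ are the connected components of the orbit types. They are symplectic manifolds. Smooth families in $\mathcal N$ or $\Theta_A^{-1}(0)$ with constant stabiliser project smoothly to them, and the reduced form pulls back to $\sigma$. See [SL] and [H2, Theorem 1.2].

**(F3)** An energy-minimising $W^{1,2}$ map from a planar disc into a compact Riemannian manifold is smooth in the interior. A sequence of such maps with bounded energy has a subsequence converging in $C^\infty_{\rm loc}$. This is Morrey's theorem, together with $\varepsilon$-regularity and compactness of minimisers [M], [Si, Chapter 2].

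**(F4)** A semiconcave function on an open subset of $\mathbb R^m$ has a second-order Taylor expansion almost everywhere (Alexandrov [EG, §6.4]). Globally subanalytic sets are closed under Boolean operations and projections. A globally subanalytic function is $C^2$ off a closed set which is a finite union of submanifolds of positive codimension [DM].

### The second variation

Let $A\in\mathcal N$ and let $B=A+\eta$ be any connection. Since $\langle\eta,[\eta,u]\rangle=0$ for $u\in\Omega^0$, we have $d_A^*\eta=d_B^*\eta$.

For $B_t=B\cdot e^{tu}$ we have $\dot B_t=d_{B_t}u=e^{-t\operatorname{ad}u}d_Bu$. Hence $f(t)=\frac12\|B_t-A\|^2$ satisfies
$$
f'(t)=\langle B_t-A,d_Au\rangle,\qquad f''(t)=\langle d_{B_t}u,d_Au\rangle. \tag{1}
$$

Suppose $B\in S_A$. Then
$$
\langle d_Au,d_Bv\rangle-\langle d_Bu,d_Av\rangle=-\langle\eta,d_A[u,v]\rangle=0.
$$
So the elliptic operator
$$
L_{A,B}=d_A^*d_B=d_B^*d_A:\Omega^0\to\Omega^0
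$$
is self-adjoint. Its kernel contains $\mathfrak z_A+\mathfrak z_B$, and its image is orthogonal to $\mathfrak z_A$. It depends affinely on $B$, so $\mathcal R_A$ is convex.

If $B\in\mathcal R_A$, there is $c>0$ such that
$$
\langle d_Au,d_{B'}u\rangle\ge c\|d_Au\|^2\qquad(u\perp\mathfrak z_A) \tag{2}
$$
for every connection $B'$ sufficiently $C^0$-close to $B$. For $B'=B$ this follows from discreteness of the spectrum and Gårding's inequality. It persists for nearby $B'$ by the Poincaré inequality. In particular, $\mathcal R_A$ is open in $S_A$.

## 3. Proof of Theorem 2

For any two connections, $K_{B_1}-K_{B_0}=\frac12(d_{B_0}+d_{B_1})(B_1-B_0)$. Therefore, if $B_0,B_1\in S_A$ and $B_1-B_0=*d_Au$, then
$$
*(K_{B_1}-K_{B_0})=-\tfrac12\,(L_{A,B_0}+L_{A,B_1})\,u. \tag{3}
$$
For $B\in S_A$, the Hodge decomposition gives
$$
F_A(B)=\Pi_A(B-A)+d_A^*\Gamma_A(K_B-K_A). \tag{4}
$$
In particular, $F_A(B)=\Pi_A(B-A)$ on $M_A$.

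*Injectivity.* Suppose $B_0,B_1\in\mathcal R_A$ have the same image. By (4), $B_1-B_0=*d_Au$ for some $u$, and the left side of (3) lies in $\mathfrak z_A$. The right side is orthogonal to $\mathfrak z_A$, so both vanish. Pairing with $u$ and using (D2) gives $u\in\mathfrak z_A$. Thus $B_0=B_1$.

*Maximality.* The derivative of $*K_B$ in the direction $*d_Au$ is $-L_{A,B}u$. By (4), the derivative of $F_A|_{S_A}$ at $B$ therefore has kernel $*d_A(\ker L_{A,B})$. This is zero on $\mathcal R_A$. At a boundary point of $\mathcal R_A$, the operator $L_{A,B}$ is nonnegative and (D2) fails, so this kernel is nonzero.

*Openness and analyticity.* Write points of $S_A$ as $B=A+h+*d_A\psi$, with $h\in\mathcal H_A$ and $\psi\perp\mathfrak z_A$. In $\mathcal R_A$, the set $M_A$ is defined by the vanishing of the $\mathfrak z_A^\perp$-component of $*(K_B-K_A)$. This equation is polynomial in $(h,\psi)$. Its $\psi$-derivative is
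$$
-L_{A,B}:W^{k+2,2}\cap\mathfrak z_A^\perp\longrightarrow W^{k,2}\cap\mathfrak z_A^\perp ,
$$
which is an isomorphism for every $k\ge1$. Solutions are smooth by elliptic regularity. By the implicit function theorem, $M_A$ is locally the graph of a map $h\mapsto\psi(h)$ which is analytic in every Sobolev norm. With injectivity, this shows that $F_A|_{M_A}$ is an analytic open embedding. It is clearly equivariant.

*Symplectic form and momentum map.* As in [H1], the space $*d_A\Omega^0$ is $\sigma$-orthogonal to $\ker d_A^*$. So $\sigma(a,b)=\sigma(\Pi_Aa,\Pi_Ab)$ on $\ker d_A^*$, and the embedding is symplectic.

Finally, for $B\in M_A$ apply (3) to $B_0=A+h$ and $B_1=B$. It shows that $K_B-K_A$ has the same harmonic part as $K_{A+h}-K_A=\frac12[h,h]$. Hence $K_B-K_A=\Theta_A(h)$. ∎

## 4. Minimal pairs and proof of Theorem 1(a)

Call $(A,B)\in\mathcal N\times\mathcal N$ a *minimal pair* if $\|B-A\|=\delta(A,B)$. This condition is symmetric. By (1), a minimal pair satisfies
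$$
d_A^*(B-A)=d_B^*(B-A)=0,\qquad L_{A,B}\ge0 .
$$

**Lemma 5.** *If $(C,B_0)$ and $(C,B_1)$ are minimal pairs and $B_1-B_0=*d_Cu$, then $u\in\ker L_{C,B_0}\cap\ker L_{C,B_1}$.*

*Proof.* By (3), the sum of these two nonnegative operators kills $u$. ∎

Let $\mathcal C_A=\{B\in\mathcal N:(A,B)\text{ is minimal}\}$.

**Lemma 6.** *The set $\mathcal C_A$ is compact, and the projection $p:\mathcal C_A\to N$ is onto.*

*Proof.* Fix $B\in\mathcal N$ and embed $G$ in a unitary group. Minimise the $L^2$ norm of
$$
B\cdot g-A=g^{-1}d_Ag+g^{-1}(B-A)g
$$
over gauge transformations of class $W^{1,2}$. A minimising sequence $g_j$ is bounded in $W^{1,2}$, so a subsequence converges weakly and almost everywhere to some $g$. Then $B\cdot g_j-A$ converges weakly in $L^2$ to $B\cdot g-A$. Hence $g$ is a minimiser.

On a conformal disc, trivialise $P$ and write $\mathrm{vol}_\Sigma=d\alpha$. Then $A=X\alpha+a^{-1}da$ and $B=X\alpha+b^{-1}db$ for smooth $G$-valued maps $a,b$. For the bi-invariant metric on $G$,
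$$
|B\cdot g-A|=|d(bga^{-1})|. \tag{5}
$$
Thus $bga^{-1}$ is energy-minimising, and $g$ is smooth by (F3). This proves surjectivity. It also shows that the infima over smooth and over $W^{1,2}$ gauge transformations agree.

The function $\delta(A,\cdot)$ is continuous on the compact space $N$, hence bounded. So for a sequence $B_j\in\mathcal C_A$, the local maps $b_ja^{-1}$ are minimisers of bounded energy. By (F3), applied on finitely many discs, a subsequence of $B_j$ converges smoothly. The set $\mathcal C_A$ is closed, so it contains the limit. ∎

**Lemma 7.** *The set $\mathcal D_A$ is open in $\mathcal N\cap S_A$.*

*Proof.* Note that $\mathcal D_A\subset\mathcal C_A\cap\mathcal R_A$. Suppose $B_j\to B\in\mathcal D_A$ with $B_j\in(\mathcal N\cap S_A)\setminus\mathcal D_A$.

For large $j$ we have $B_j\in\mathcal R_A$, so (D1) fails for $B_j$. By Lemma 6 there is $g_j\notin Z_A$ with $B_j\cdot g_j\in\mathcal C_A$. By Lemma 6 and (F1) we may assume $g_j\to g$, with $B\cdot g\in\mathcal C_A$. Then $g\in Z_A$ by (D1).

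We are free to multiply $g_j$ on the right by elements of $Z_A$, so assume $g_j\to1$. Near $1\in Z_A$, the maps $z\mapsto\Pi_A\log(g_jz)\in\mathfrak z_A$ converge in $C^1$ to $\log$. They therefore have zeros $z_j\to1$. So we may assume
$$
g_j=e^{u_j},\qquad 0\ne u_j\perp\mathfrak z_A,\qquad u_j\to0 .
$$

Put $f_j(t)=\frac12\|B_j\cdot e^{tu_j}-A\|^2$. Both $B_j$ and $B_j\cdot g_j$ lie in $S_A$, so $f_j'(0)=f_j'(1)=0$. But (1) and (2) give $f_j''>0$ on $[0,1]$ for large $j$, a contradiction. ∎

**Proof of Theorem 1(a).** The set $\mathcal D_A$ is $Z_A$-invariant and contains $A$. By (D1), $p^{-1}(U_A)=\mathcal D_A$, and the fibres of $p$ over $U_A$ are $Z_A$-orbits.

By Lemmas 6 and 7, the set $N\setminus U_A=p(\mathcal C_A\setminus\mathcal D_A)$ is compact. So $U_A$ is open. Since $p$ is a closed map, it induces a homeomorphism $\mathcal D_A/Z_A\to U_A$.

By Theorem 2, $F_A$ maps $\mathcal N\cap\mathcal R_A$ equivariantly and homeomorphically onto an open subset of $\Theta_A^{-1}(0)$. By Lemma 7 the same holds for $\mathcal D_A$. We obtain an open embedding $U_A\to H_A$. Its image is bounded because
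$$
\|F_A(B)\|=\|\Pi_A(B-A)\|\le\delta(A,B)\qquad(B\in\mathcal D_A). \tag{6}
$$

For $B\in\mathcal D_A$, condition (D1) gives $Z_B\subset Z_A$. By equivariance and injectivity, $Z_B$ equals the stabiliser of $F_A(B)$. Thus the strata correspond.

The inverse of $F_A|_{M_A}$ is smooth and preserves $\sigma$. By (F2), it induces a smooth symplectic map on each stratum. Such a map is an immersion. Being also a homeomorphism, it is a diffeomorphism. ∎

## 5. A rigidity result for minimal pairs

Given $A,B\in\mathcal N$, call $A'\in A\cdot\mathcal G$ a *nearest point* if $(A',B)$ is a minimal pair.

Extend $*$ and the bracket complex-linearly, and extend $\langle\cdot,\cdot\rangle$ to a Hermitian product, linear in the first variable. The operator $*$ is $-i$ on $(1,0)$-forms and $i$ on $(0,1)$-forms.

**Proposition 8.** *Let $(A,B)$ be a minimal pair with $\mathfrak z_B$ abelian. Assume*

- **(P1)** *any two nearest points differ by an element of $*d_B\Omega^0$.*

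*If $\lambda\in\mathbb C\setminus\{0\}$ and $w\in\Omega^0\otimes\mathbb C$ satisfy $d_Aw=\lambda*d_Bw$, then $d_Aw=d_Bw=0$.*

The proof occupies this section.

### 5.1. Reductions

After complex conjugation we may assume $\operatorname{Im}\lambda\ge0$. Put $D=d_A-\lambda*d_B$.

The Lie algebra $\mathfrak g$ is an orthogonal sum of $G$-invariant ideals, on each of which the Killing form equals $-\kappa(\cdot,\cdot)$ for a constant $\kappa\ge0$. The operator $D$ respects the corresponding splitting of $E$, so we may treat one summand at a time.

On the centre, $d_Aw=d_Bw$. If $Dw=0$, this form lies in both the image of $d_B$ and the image of $*d_B$, so it vanishes. For the rest of this section, $E$ denotes a summand with $\kappa>0$. Its fibres are semisimple.

We use two properties of $D$.

First, $D[x,y]=[Dx,y]+[x,Dy]$. So $Dw=0$ if and only if $\operatorname{ad}w$ commutes with $D$.

Second, $D^{0,1}=\bar\partial_A-i\lambda\bar\partial_B$ and $1-i\lambda\ne0$. So $(1-i\lambda)^{-1}D^{0,1}$ is a holomorphic structure on $E_{\mathbb C}$. The word "holomorphic" will refer to this structure. If $Dw=0$, then $\operatorname{ad}w$ is holomorphic, so its characteristic polynomial is constant on $\Sigma$.

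### 5.2. Energy and degree

A *grading* is a smooth section $s$ of $iE$ such that the Hermitian endomorphism $\operatorname{ad}s$ has constant eigenvalues. It gives an orthogonal eigenbundle decomposition $E_{\mathbb C}=\bigoplus_\mu E_\mu$ with $\overline{E_\mu}=E_{-\mu}$. Put
$$
\deg s=\sum_\mu\mu\deg E_\mu .
$$
Call $s$ *adapted* if $Ds$ takes values in $\bigoplus_{\mu\ge0}E_\mu$.

**Lemma 9.** *An adapted grading with $\deg s\ge0$ satisfies $d_As=d_Bs=0$.*

*Proof.* Decompose $d_As=\sum a_\mu$ and $d_Bs=\sum b_\mu$. Since $\operatorname{ad}s$ has constant eigenvalues, its covariant derivatives have zero diagonal blocks. These blocks make up $\operatorname{ad}a_0$ and $\operatorname{ad}b_0$, so $a_0=b_0=0$. Since $\bar s=-s$, we have $a_{-\mu}=-\overline{a_\mu}$ and $b_{-\mu}=-\overline{b_\mu}$. Adaptedness says that
$$
a_\mu=\lambda*b_\mu\qquad(\mu<0). \tag{7}
$$
Put $c_\mu=\|b_\mu^{1,0}\|^2-\|b_\mu^{0,1}\|^2$. Then $\langle *b_\mu,b_\mu\rangle=-ic_\mu$ and $c_{-\mu}=-c_\mu$.

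*Step 1: the degree.* The form $\beta=\sum_{\mu\neq0}b_\mu/\mu$ is real, and $[s,\beta]=d_Bs$. Thus $s$ is parallel for $B'=B+\beta$. Also
$$
K_{B'}=K_B+d_{B'}\beta-\tfrac12[\beta,\beta].
$$
In the Chern–Weil integral below, the first term contributes nothing because it is central. The second contributes nothing by Stokes' theorem. Hence
$$
2\pi\deg s=i\int\operatorname{tr}(\operatorname{ad}s\,\operatorname{ad}K_{B'})
=\frac{i\kappa}2\int([s,\beta]\wedge\beta)
=\frac{i\kappa}2\langle *d_Bs,\beta\rangle .
$$
That is,
$$
2\pi\deg s=-\kappa\sum_{\mu<0}\frac{c_\mu}{|\mu|}. \tag{8}
$$

*Step 2: the energy.* The section $u=is$ is real. Put $A_t=A\cdot e^{tu}$. Integrating $\dot A_t=i\sum e^{-i\mu t}a_\mu$ gives
$$
A_t-A=\sum_{\mu\ne0}\frac{1-e^{-i\mu t}}{\mu}\,a_\mu .
$$
Let $f(t)=\frac12\|A_t-B\|^2-\frac12\|A-B\|^2$. It is bounded. By minimality, $f\ge0$ and $f(0)=f'(0)=0$. By (1), with the roles of $A$ and $B$ exchanged, and by (7),
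$$
f''(t)=\sum_{\mu\neq0} e^{-i\mu t}\langle a_\mu,b_\mu\rangle
=2\operatorname{Re}\sum_{\mu<0}(-i\lambda)\,c_\mu e^{-i\mu t}.
$$
Consequently
$$
f(t)+f(-t)=4\operatorname{Im}\lambda\sum_{\mu<0}c_\mu\frac{1-\cos\mu t}{\mu^2}.
$$
Using $\int_0^\infty(1-\cos\mu t)\,t^{-2}dt=\pi|\mu|/2$ and (8), we obtain
$$
\int_{-\infty}^{\infty}\frac{f(t)}{t^2}\,dt=-\frac{4\pi^2}{\kappa}\,\operatorname{Im}\lambda\,\deg s. \tag{9}
$$
The right side is at most $0$, while $f\ge0$. So $f\equiv0$, and every $A_t$ is a nearest point.

*Step 3: vanishing.* By (P1), $A_t-A\in *d_B\Omega^0$ for all $t$. The functions $1-e^{-i\mu t}$, $\mu\ne0$, are linearly independent. So each $a_\mu$ lies in $*d_B(\Omega^0\otimes\mathbb C)$.

For $\mu<0$, equation (7) and $\lambda\ne0$ now show that $b_\mu$ is $d_B$-exact. It is therefore orthogonal to $a_\mu$, and also to $\eta=B-A\in\ker d_B^*$.

From $d_Bs-d_As=[\eta,s]$, the $E_\mu$-component of $\eta$ is $(a_\mu-b_\mu)/\mu$. Hence
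$$
0=\langle\eta,b_\mu\rangle=-\|b_\mu\|^2/\mu\qquad(\mu<0).
$$
By (7) and conjugation, all the $b_\mu$ and $a_\mu$ vanish. ∎

### 5.3. Gradings from filtrations

Call an element $x$ of a fibre of $E_{\mathbb C}$ *hyperbolic* if $\operatorname{ad}x$ is diagonalisable with real eigenvalues. It defines a filtration, in which $W^{\ge\mu}$ is the sum of the eigenspaces with eigenvalue at least $\mu$.

The same filtration is defined by an element of $iE$. Indeed, $x=g\,s_0$ with $s_0\in iE$ and $g$ in the complex adjoint group. By the Iwasawa decomposition, $g=kq$, where $k$ lies in the compact adjoint group and $q$ preserves the filtration of $s_0$. Then $s=k\,s_0$ defines the filtration of $x$. Necessarily $\operatorname{ad}s$ is multiplication by $\mu$ on the orthogonal complement of $W^{>\mu}$ in $W^{\ge\mu}$.

Now let $W$ be a filtration of $E_{\mathbb C}$ by smooth subbundles which, at all but finitely many points, is defined by a hyperbolic element. The description of $\operatorname{ad}s$ just given defines a smooth endomorphism on all of $\Sigma$. By continuity it lies in $\operatorname{ad}(iE)$ everywhere. So $W$ determines a grading $s$, with $E_\mu\cong W^{\ge\mu}/W^{>\mu}$.

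If $D$ preserves $W$, then $s$ is adapted, because it is a section of $W^{\ge0}$.

### 5.4. Nilpotent solutions

**Lemma 10.** *If $D\nu=0$ and $\operatorname{ad}\nu$ is nilpotent, then $\nu=0$.*

*Proof.* Put $T=\operatorname{ad}\nu$. Off a finite set, all powers of the holomorphic endomorphism $T$ have constant rank. There, consider its weight filtration
$$
W^{\ge k}=\sum_{\substack{j,l\ge0\\ j-l=k}}\operatorname{im}T^j\cap\ker T^{l+1}\qquad(k\in\mathbb Z).
$$
These subbundles come from coherent subsheaves of $E_{\mathbb C}$. By saturation they extend to holomorphic subbundles over $\Sigma$. Since $D$ commutes with $T$, it preserves them off the finite set, and hence everywhere.

At each point off the finite set, the Jacobson–Morozov theorem shows that $W$ is the filtration of the neutral element of an $\mathfrak{sl}_2$-triple with raising element $\nu$. (For $\nu=0$ take the zero triple.) So $W$ determines an adapted grading $s$, and $\nu$ is a section of $W^{\ge2}$.

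For $k>0$ the holomorphic map
$$
T^k:\operatorname{gr}_{-k}W\to\operatorname{gr}_kW
$$
is generically an isomorphism. Taking determinants gives $\deg E_k\ge\deg E_{-k}$. So $\deg s\ge0$. By Lemma 9, $s$ is parallel for $A$ and $B$. We have shown:

$(\ast)$ *The grading of any nilpotent solution of $D\nu=0$ lies in $i(\mathfrak z_A\cap\mathfrak z_B)$.*

Suppose $\nu\ne0$. By $(\ast)$, each $E_k$ is preserved by $D$, hence is holomorphic. Each $E_k$ is also flat for $B$, hence has degree zero.

Let $e$ be the $E_2$-component of $\nu$. Then $De=0$, and $(\operatorname{ad}e)^k:E_{-k}\to E_k$ is the graded map above. Some $E_k$ with $k>0$ is nonzero, so $e\neq0$.

The determinant of $(\operatorname{ad}e)^2:E_{-2}\to E_2$ is a nonzero holomorphic section of a line bundle of degree zero. It therefore vanishes nowhere. Let $y$ be the section of $E_{-2}$ with $(\operatorname{ad}e)^2y=e$. Then $y\neq0$. Also $Dy=0$, since $Dy$ has values in $E_{-2}$ and $(\operatorname{ad}e)^2Dy=De=0$.

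The automorphism $R=\exp(\operatorname{ad}y)$ commutes with $D$. So $R\nu$ is another nilpotent solution, with weight filtration $RW$. Let $s'$ be its grading. By $(\ast)$, and because $\mathfrak z_B$ is abelian, $[s',s]=0$. Hence $s$ is a section of $RW^{\ge0}$.

This says that $R^{-1}s=s-2y$ is a section of $W^{\ge0}$. It forces $y=0$, a contradiction. ∎

### 5.5. End of the proof of Proposition 8

Let $Dw=0$. Consider the endomorphisms acting on the generalised $\alpha$-eigenbundle of $\operatorname{ad}w$ by $\operatorname{Re}\alpha$ and by $\operatorname{Im}\alpha$. They are derivations of the fibres, hence inner. They are also polynomials in $\operatorname{ad}w$ with constant coefficients, hence commute with $D$. So
$$
w=w_1+iw_2+\nu,
$$
with $w_1,w_2$ hyperbolic, $\nu$ nilpotent, and all three killed by $D$. By Lemma 10, it suffices to treat a hyperbolic $w$.

Let $V_\mu$ be the eigenbundles of $\operatorname{ad}w$. They are preserved by $D$. The filtration of $w$ gives an adapted grading $s$ with $\deg s=\sum\mu\deg V_\mu$. Replacing $w$ by $-w$ changes the sign of this number, so we may assume $\deg s\ge0$.

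By Lemma 9, $d_As=d_Bs=0$. Thus $D(w-s)=0$. The operator $\operatorname{ad}(w-s)$ preserves the filtration and vanishes on its graded pieces, so it is nilpotent. By Lemma 10, $w=s$. ∎

## 6. Proof of Theorem 1(b)

Two connections in $\mathcal N$ have the same central curvature. They therefore induce a flat connection on the bundle of fibrewise isomorphisms from one copy of $P$ to the other. It follows that they are gauge equivalent if and only if their holonomies along $2\gamma$ standard loops are simultaneously conjugate.

If $\gamma=0$, then $N$ is a point and there is nothing to prove. Assume $\gamma\ge1$.

### 6.1. Non-singular points

If $B$ is non-singular, then $\Theta_B=0$. Theorems 1(a) and 2 give a chart of $N^{\rm top}$ around $[B]$, represented by an analytic family
$$
B(k)=B+k+O(\|k\|^2)\in\mathcal N,\qquad k\in\mathcal H_B\text{ small}. \tag{10}
$$

The density statement in the next lemma is known [H2, 1.4 and 1.6]. We include a short proof.

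**Lemma 11.** *If $B$ is non-singular, then $\mathfrak z_B$ is abelian. The non-singular points are exactly those near which the orbit type is constant, and they are dense in $N$.*

*Proof.* For any $B\in\mathcal N$, decompose $E_{\mathbb C}=\bigoplus V_j\otimes\mathcal E_j$. Here the $V_j$ are irreducible $Z_B$-modules and the $\mathcal E_j$ are flat unitary bundles, with holomorphic structures induced by $B$. Riemann–Roch gives
$$
h^1(\mathcal E_j)=h^0(\mathcal E_j)+(\gamma-1)\operatorname{rk}\mathcal E_j .
$$
Holomorphic sections of a flat unitary bundle are parallel. Hence, for any $x\in\Sigma$,
$$
\mathcal H_B\cong H^{0,1}(E_{\mathbb C})\cong\big(\mathfrak z_B\oplus E_x^{\oplus(\gamma-1)}\big)\otimes\mathbb C
$$
as unitary $Z_B$-modules. If the action is trivial, $\mathfrak z_B$ is abelian.

In general, this isomorphism provides a $Z_B$-invariant Lagrangian subspace $\Lambda$ with $\mathcal H_B=\Lambda\oplus*\Lambda$. The momentum map vanishes on $\Lambda$, since its pairing with $v\in\mathfrak z_B$ is $\frac12\sigma(h,[h,v])$.

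If $B$ is singular, $\Lambda$ contains arbitrarily small vectors not fixed by $Z_B$. By Theorem 1(a), every neighbourhood of $[B]$ then contains a point whose stabiliser is a proper closed subgroup of $Z_B$. If $B$ is non-singular, the stabiliser is constant along the family (10). This proves the characterisation. Density follows because a descending chain of compact Lie groups terminates. ∎

### 6.2. Points where the distance is touched from below

Fix $A\in\mathcal N$ and put $\rho([B])=\frac12\delta(A,B)^2$.

**Proposition 12.** *Let $[B]\in N^{\rm top}$. Suppose there is a $C^2$ function $\varphi$ near $[B]$ with $\varphi\le\rho$ and $\varphi([B])=\rho([B])$. Then $[B]\in U_A$.*

*Proof.* By Lemma 6, choose the representative $B$ so that $(A,B)$ is minimal. Put $\eta=B-A$ and use the chart (10). For all $A'\in A\cdot\mathcal G$,
$$
\tfrac12\|B(k)-A'\|^2-\varphi(k)\ge0, \tag{11}
$$
with equality when $k=0$ and $A'$ is a nearest point.

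*Step 1: first derivatives.* Differentiating (11) in $k$ gives $\Pi_B(B-A')=\nabla\varphi(0)$ for every nearest point $A'$. Also $d_B^*(B-A')=0$. So (P1) holds. By Lemma 11, Proposition 8 applies.

*Step 2: second derivatives.* Let $V=\ker L_{A,B}$, a finite-dimensional space containing $\mathfrak z_A+\mathfrak z_B$. We claim that
$$
d_AV\subset *d_BV. \tag{12}
$$

Let $u\in V$, and substitute $A'=A\cdot e^{tu}$ in (11). The resulting function of $(k,t)$ has a minimum at the origin. By (1), its second $t$-derivative there is $\langle d_Au,d_Bu\rangle=0$. Its Hessian is nonnegative, so the mixed derivatives $-\langle k,d_Au\rangle$ vanish too.

Thus $\Pi_Bd_Au=0$. Since $d_B^*d_Au=0$, we get $d_Au=*d_Bv$ for some $v\in\Omega^0$. Finally, $d_A^*d_Bv=-*d_Ad_Au=0$, so $v\in V$.

*Step 3: $\mathfrak z_B\subset\mathfrak z_A$.* By (12), the operator $d_A-*d_B$ maps $V$ into $*d_BV$, a space of dimension $\dim V-\dim\mathfrak z_B$. Its kernel therefore has dimension at least $\dim\mathfrak z_B$. By Proposition 8 with $\lambda=1$, this kernel is $\mathfrak z_A\cap\mathfrak z_B$. Hence $\mathfrak z_B\subset\mathfrak z_A$.

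*Step 4: nondegeneracy.* By Steps 2 and 3, there is an endomorphism $J$ of $V/\mathfrak z_B$ defined by
$$
J[u]=[v]\iff d_Au=*d_Bv .
$$
Its kernel is $\mathfrak z_A/\mathfrak z_B$. By Proposition 8 it has no nonzero complex eigenvalue, so it is nilpotent. We show that $\ker J^2=\ker J$.

Suppose $d_Au=*d_Bv$ with $v\in\mathfrak z_A$. We must show that $v\in\mathfrak z_B$. We have $[\eta,v]=d_Bv=-*d_Au$, so
$$
[\Pi_A\eta,v]=\Pi_A[\eta,v]=0 .
$$
Put $B_t=B\cdot e^{tv}$. Since $e^{tv}\in Z_A$, the pair $(A,B_t)$ is minimal. The form $B_t-A=e^{-t\operatorname{ad}v}\eta$ has the same $A$-harmonic part as $\eta$. So $B_t-B=*d_A\psi_t$ for some $\psi_t$.

By Lemma 5, $\psi_t\in V$. By (12), $B_t-B$ is then $d_B$-exact, hence orthogonal to $\eta$. Therefore
$$
\|\eta\|^2=\|B_t-A\|^2=\|\eta\|^2+\|B_t-B\|^2 .
$$
So $B_t=B$ for all $t$, which gives $v\in\mathfrak z_B$.

A nilpotent endomorphism with $\ker J^2=\ker J$ is zero. Thus $V=\mathfrak z_A$. As $L_{A,B}\ge0$, this is (D2).

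*Step 5: uniqueness.* Let $A'$ be any nearest point. Steps 1–4 apply equally to $(A',B)$, so $\ker L_{A',B}=\mathfrak z_{A'}$.

By (P1), $A'-A=*d_Bu$ for some $u$. Lemma 5 with $C=B$ gives $u\in\mathfrak z_A\cap\mathfrak z_{A'}$. Hence
$$
A'-A=*[\eta,u],\qquad [A'-A,u]=d_{A'}u-d_Au=0 .
$$
So $(\operatorname{ad}u)^2\eta=0$. Since $\operatorname{ad}u$ is skew-symmetric, $[\eta,u]=0$, and $A'=A$.

Since $\|B\cdot g-A\|=\|B-A\cdot g^{-1}\|$, this is (D1). Thus $B\in\mathcal D_A$. ∎

### 6.3. The exceptional set

Work in a chart (10), with $k$ in a small closed ball.

*Full measure and density.* The function $\rho$ is the infimum of the functions $k\mapsto\frac12\|B(k)-A'\|^2$. Here $A'$ may be restricted to an $L^2$-bounded subset of $A\cdot\mathcal G$. These functions have uniformly bounded Hessians, so $\rho$ is semiconcave.

By (F4), $\rho$ has a second-order expansion almost everywhere. At such a point it is touched from below by a quadratic polynomial. By Proposition 12, $U_A$ has full measure in $N^{\rm top}$. By Lemma 11, it is dense in $N$.

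*Positive codimension.* The set $\mathcal N\cap S_A$ is the zero set of
$$
C\longmapsto\big(d_A^*(C-A),\,K_C-K_A\big).
$$
On $W^{2,2}$ connections this map is polynomial and Fredholm, and its zeros are smooth. By the analytic implicit function theorem, the zero set is locally an analytic subset of a finite-dimensional analytic submanifold.

Cover the compact set $\mathcal C_A$ by finitely many compact pieces of this kind. We obtain a compact semianalytic set $Y\subset\mathbb R^m$ and a family of connections $C_y$, analytic near $Y$, with
$$
\mathcal C_A\subset\{C_y:y\in Y\}\subset\mathcal N .
$$
Let $\operatorname{hol}(C)\in G^{2\gamma}$ be the holonomy along the standard loops. It depends analytically on $C$. By Lemma 6,
$$
\rho(k)=\min\Big\{\tfrac12\|C_y-A\|^2:\ y\in Y,\ g\in G,\ \operatorname{hol}(C_y)=g\operatorname{hol}(B(k))g^{-1}\Big\}.
$$
So $\rho$ is globally subanalytic on the ball. By (F4), it is $C^2$ off a closed finite union of submanifolds of positive codimension. By Proposition 12, this union contains every point of the open ball not in $U_A$. This completes the proof of Theorem 1. ∎

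Applying Theorem 1 at a non-singular point also confirms that $N^{\rm top}$ has pure dimension.

## 7. Proofs of the corollaries

**Proof of Corollary 3.** By Theorem 1(b), we may intersect $\{\delta(A,\cdot)\le r\}$ with $U_A$ without changing its volume. By Theorem 1(a) and (6), this intersection embeds in $\{\|h\|\le r\}\subset H_A$, preserving volume. Dilation by $r$ preserves the strata of $H_A$ and multiplies the symplectic form by $r^2$. So the latter set has volume $v_Ar^{2n}$.

For optimality, note that the inverse of $F_A|_{M_A}$ is $h\mapsto A+h+O(\|h\|^2)$. Given $\varepsilon\in(0,1)$, for small $r$ the image of $U_A\cap\{\delta(A,\cdot)\le r\}$ therefore contains $\{\|h\|\le(1-\varepsilon)r\}\subset H_A$. So the ratio of the two sides of the inequality tends to $1$ as $r\to0$.

Finally, (10) and the triangle inequality for $\delta$ show that $\delta$ is at most the Riemannian distance on $N^{\rm top}$. Thus a geodesic ball lies in the $\delta$-ball of the same radius. The Riemannian and Liouville measures agree, because $\sigma(a,b)=\langle *a,b\rangle$ on each $\mathcal H_B$. ∎

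**Proof of Corollary 4.** Let $A$ and $B$ be flat connections on $P$ with holonomies $\chi_0$ and $\chi$. On $\widetilde\Sigma$, the formula $\phi=bga^{-1}$ from (5) identifies gauge transformations $g$ with equivariant maps $\phi$. The energy of $\phi$ on a fundamental domain is $\frac12\|B\cdot g-A\|^2$. Right multiplication by $Z_A$ corresponds to right multiplication by the centraliser of $\chi_0$.

For $[B]\in U_A$, condition (D1) is the asserted uniqueness. By (1), condition (D2) gives the assertion about Jacobi fields. Theorem 1 finishes the proof. ∎
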